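\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exm}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb CP}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Ess}{\operatorname{Ess}}

\begin{document}

\title{Essential maps between simply connected complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{55Q05, 55S30, 55P62, 03D35, 11U05}
\keywords{homotopy class, essential map, Massey product, Diophantine equation, decidability}

\begin{abstract}
We show that the integer solutions of any system of polynomial equations are in bijection with the non-trivial homotopy classes of maps between two finite complexes. These complexes can be constructed effectively, they can be as highly connected as desired, and either of them can be kept fixed. We also settle the problem, raised by \v Cadek, Kr\v c\'al, Matou\v sek, Vok\v r\'inek and Wagner, of deciding whether there is an essential map from an $n$-dimensional complex to a $(k-1)$-connected complex. An algorithm exists if and only if $n<2k$ for even $k$, and if and only if $n<2k+2$ for odd $k$. The sharpness of these bounds relies on the recent solution of Hilbert's tenth problem over the rationals. The other results do not.
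\end{abstract}

\maketitle

\section{Introduction}

Let $F_1,\dots,F_s$ be quadratic forms in $r$ variables with integer coefficients. They can be read as classes in $H^4((\CP^\infty)^r;\Z)$, and hence as a map $(\CP^\infty)^r\to K(\Z,4)^s$. Call its homotopy fiber $Y$. A homotopy class $\CP^2\to(\CP^\infty)^r$ is a vector $t\in\Z^r$. It lifts to $Y$ exactly when the forms vanish at $t$, and the lift is unique up to homotopy because $H^3(\CP^2;\Z)=0$. Thus
\begin{equation}\label{cone}
[\CP^2,Y]\cong\{t\in\Z^r\,;\,F_1(t)=\dots=F_s(t)=0\}.
\end{equation}
This remains true if we replace $Y$ with a $5$-skeleton, which can be taken to be a simply connected finite complex.

The set \eqref{cone} is a cone whose vertex is the constant map. If there is one \emph{essential} map, i.e.~one which is not null-homotopic, then there are infinitely many. Moreover, an essential map exists integrally if and only if one exists rationally. Both features come from the homogeneity of cup products. An equation with a constant term, such as $t_1^2-61t_2^2=1$, cannot be treated in this way, since the constant map is always there.

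Our first result says that, apart from this extra point, homotopy classes can model the solutions of any system of equations. Given a finite family $f=(f_1,\dots,f_s)$ in $\Z[t_1,\dots,t_r]$ and a subring $R\subset\Q$, write
$$V_f(R)=\{t\in R^r\,;\,f_1(t)=\dots=f_s(t)=0\},$$
and let $Y_R$ be the $R$-localization of a simply connected space $Y$.

\begin{thm}\label{main}
Let $k\geq 2$.
\begin{enumerate}
\item There is a $(k-1)$-connected finite simplicial complex $X$ and an algorithm which, given $f$, constructs a $(k-1)$-connected finite simplicial complex $Y$ such that
$$[X,Y]\cong\{*\}\amalg V_f(\Z),$$
where $*$ corresponds to the constant map.
\item The same holds with a fixed target $Y$ and a source $X$ constructed from $f$.
\item In both cases there are bijections $[X,Y_R]\cong\{*\}\amalg V_f(R)$ for all subrings $R\subset\Q$, compatible with inclusions of subrings.
\end{enumerate}
\end{thm}

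Together with the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}, this has the following consequence.

\begin{cor}\label{local}
Let $k\geq 2$. No algorithm decides whether there is an essential map $X\to Y$ between two given $(k-1)$-connected finite complexes. This is so even if we fix a suitable source, or a suitable target, and only admit pairs for which there is an essential map $X\to Y_{\Z_{(p)}}$ for every prime $p$.
\end{cor}

This decision problem was raised by \v Cadek, Kr\v c\'al, Matou\v sek, Vok\v r\'inek and Wagner \cite[\S1]{ext}. Let us write $\Ess(k,n)$ for the problem of deciding whether $|[X,Y]|>1$, given finite simplicial complexes $X$ and $Y$ such that $\dim X\leq n$ and $Y$ is $(k-1)$-connected. Those authors proved that the extension problem becomes undecidable in dimension $2k$ for all $k\geq2$, and asked about $\Ess(k,2k)$. The answer turns out to depend on the parity of $k$.

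\begin{thm}\label{range}
Let $k\geq 2$, and let $k'$ be the least even integer with $k'\geq k$.
\begin{enumerate}
\item If $n<2k'$ then $\Ess(k,n)$ is decidable.
\item If $n\geq 2k'$ then $\Ess(k,n)$ is undecidable.
\end{enumerate}
In particular, $\Ess(k,2k)$ is decidable if and only if $k$ is odd.
\end{thm}

Part (1) is a special case of Theorem \ref{algorithm} below. That theorem also gives an algorithm in all dimensions for targets whose even homotopy groups are finite. An example is $S^3\vee S^3$, for which the extension problem is undecidable \cite{ext}.

The proof of Theorem \ref{main} exploits the fact that the degree of a triple Massey product is one less than the sum of the degrees of its entries. Comparing Massey products with cup powers leads to inhomogeneous equations like $\sigma^{L+a}=\sigma^L$. This mechanism underlies the Sullivan algebras with finitely many self-maps of Arkowitz and Lupton \cite{AL}, which were developed further in \cite{CV}. The main point of our construction is to make one such unknown $\sigma$ govern another one, which is forced to vanish when $\sigma=0$ and is completely free when $\sigma=1$. We must also do this integrally, without creating any additional homotopy class. The encoding of quadratic equations by Whitehead products is taken from \cite{ext}.

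Let us compare these results with earlier work. The set $[X,Y]$ can be computed when $Y$ is simply connected with finite homotopy groups \cite{Brown}, in the stable range $n\leq 2k-2$ \cite{sphere}, and more generally when $Y$ is simply connected and rationally an $H$-space through dimension $\dim X$, by a theorem of Manin \cite{Manin}. These results do not cover Theorem \ref{range} (1) for $n\geq 2k-1$.

For even $k$, it is announced in \cite[\S1]{ext} that $\Ess(k,2k)$ is NP-hard, and at least as hard as finding non-zero solutions of homogeneous quadratic systems. Hilbert's tenth problem over $\Q$ has recently been shown to be unsolvable \cite{OAI}, see also \cite{BB}. Theorem \ref{range} (2) is the combination of a reduction of that kind with this breakthrough. We claim no novelty for it, and we include the short deduction to show that part (1) is optimal. Nothing else in the paper depends on \cite{OAI} or \cite{BB}. That argument only produces cones like \eqref{cone}, so it yields neither Theorem \ref{main} nor the last assertion of Corollary \ref{local}.

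Here is an outline of the remaining sections. Section \ref{equations} explains how to impose equations on homotopy classes. In Section \ref{line} we realize the affine line with a disjoint base point. From this case we deduce Theorem \ref{main} and Corollary \ref{local} in Section \ref{solutions}. Section \ref{deciding} contains the proof of Theorem \ref{range}. An appendix describes how to turn our spaces into finite simplicial complexes.

\section{Spaces defined by equations}\label{equations}

Throughout, $R$ is a subring of $\Q$. Cohomology has integer coefficients unless otherwise stated, and simplicial cochains are normalized. We call a finite CW-complex \emph{minimal} if its cellular differential is zero. Its cohomology with coefficients in $R$ is then free on the cells. In particular, if it is a union of subcomplexes, a class vanishes as soon as it vanishes on each of them.

\begin{defn}\label{presented}
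For $n\geq2$, let $K_n$ be the standard model of $K(\Z,n)$, whose $q$-simplices are the $n$-cocycles on $\Delta^q$. It carries a tautological $n$-cocycle.

Let $B$ be a simplicial set and let $g_1,\dots,g_s$ be cocycles on $B$ of degrees $n_j\geq 3$. We write
$$B\{g_1,\dots,g_s\}$$
for the simplicial set whose $q$-simplices consist of a simplex $\xi\colon\Delta^q\to B$ and cochains $w_j\in C^{n_j-1}(\Delta^q)$ with $\delta w_j=\xi^*g_j$. This is the homotopy fiber of the map $B\to\prod_jK_{n_j}$ defined by the $g_j$. It carries tautological cochains $w_j$ with $\delta w_j=g_j$.

A \emph{presented space} is a simplicial set obtained from the $K_n$ by finitely many products and operations of this kind, where each $g_j$ is given as an integral combination of cup products of tautological cochains.
\end{defn}

Presented spaces are simply connected Kan complexes with finitely generated homotopy groups. The $R$-localization of a presented space is obtained by repeating its construction with $R$-valued cochains. We denote a cocycle and its cohomology class by the same letter.

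\begin{lem}\label{impose}
Let $B$ and $B'=B\{g_1,\dots,g_s\}$ be presented spaces, and let $W$ be a CW-complex without cells of dimensions $n_1-1,\dots,n_s-1$. Then $[W,B'_R]\to[W,B_R]$ is injective. Its image consists of the classes $\varphi$ such that $\varphi^*g_j=0$ in $H^{n_j}(W;R)$ for all $j$.
\end{lem}

\begin{proof}
The homotopy fiber of $\Map(W,B'_R)\to\Map(W,B_R)$ at $\varphi$ is the space of null-homotopies of the composite $W\to\prod_jK(R,n_j)$. It is non-empty if and only if the classes $\varphi^*g_j$ vanish. In that case its set of components is in bijection with $\prod_jH^{n_j-1}(W;R)=0$.
\end{proof}

\begin{exm}\label{james}
The James reduced product $J_n(S^{2d})$ is a minimal complex with one cell in each dimension $0,2d,\dots,2nd$. If $x$ generates $H^{2d}$ then $x^j$ is $j!$ times a generator of $H^{2jd}$ for $j\leq n$, see \cite[\S3.2]{Hatcher}. Hence, given integral quadratic forms $F_1,\dots,F_s$ in $r$ variables, Lemma \ref{impose} identifies
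$$[J_2(S^{2d}),\,(K_{2d})^r\{F_1,\dots,F_s\}]$$
with their set of common zeros in $\Z^r$.
\end{exm}

\begin{defn}
Let $p,q,r$ be positive even integers, and let $x,y,z$ be the tautological cocycles on $K_p\times K_q\times K_r$. We put
$$E(p,q,r)=(K_p\times K_q\times K_r)\{xy,yz\}.$$
If $v$ and $w$ are the tautological cochains with $\delta v=xy$ and $\delta w=yz$, then
$$m=vz-xw$$
is a cocycle of degree $p+q+r-1$, the \emph{universal Massey product}.
\end{defn}

\begin{lem}\label{massey}
Let $W$ be a minimal complex with exactly one cell in each of the dimensions $p,q,r$, and none in dimensions $p+q-1$ and $q+r-1$. Suppose that the generators $\bar x\in H^p(W)$, $\bar y\in H^q(W)$, $\bar z\in H^r(W)$ satisfy $\bar x\bar y=0=\bar y\bar z$. Then there is a bijection $[W,E(p,q,r)_R]\cong R^3$, $\varphi\mapsto(\lambda,\mu,\nu)$, defined by
$$\varphi^*x=\lambda\bar x,\qquad\varphi^*y=\mu\bar y,\qquad\varphi^*z=\nu\bar z.$$
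Moreover, $\varphi^*m=\lambda\mu\nu\,\langle\bar x,\bar y,\bar z\rangle$.
\end{lem}

\begin{proof}
The bijection follows from Lemma \ref{impose}. The Massey product $\langle\bar x,\bar y,\bar z\rangle$ has no indeterminacy, by the hypothesis on cells. Represent the class $(1,1,1)$ by cochains $(x,y,z,v,w)$ on $W$. Then $(\lambda,\mu,\nu)$ is represented by $(\lambda x,\mu y,\nu z,\lambda\mu v,\mu\nu w)$, and this gives the formula.
\end{proof}

\begin{exm}\label{uehara}
Suppose that $p,q,r$ are distinct and that each is less than the sum of the other two. Consider the minimal complex
$$M(p,q,r)=(S^p\vee S^q\vee S^r)\cup e^{p+q+r-1},$$
whose top cell is attached along the iterated Whitehead product $[\iota_p,[\iota_q,\iota_r]]$. It satisfies the hypotheses of Lemma \ref{massey} for dimensional reasons. By a theorem of Uehara and Massey \cite{UM}, the class $\langle\bar x,\bar y,\bar z\rangle$ generates its top cohomology group.
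\end{exm}

\begin{rem}\label{whitehead}
We normalize Whitehead products by giving the top cell of a product of two spheres the product orientation. Suppose that a cell $e$ of a minimal complex is attached along $\sum_jn_j[\theta_j,\eta_j]$, where $n_j\in\Z$ and $\theta_j,\eta_j$ are inclusions of even-dimensional spheres as subcomplexes. If $y$ and $z$ are cohomology classes of positive even degrees adding up to $\dim e$, then
$$(yz)(e)=\sum_jn_j\bigl(y(\theta_j)z(\eta_j)+y(\eta_j)z(\theta_j)\bigr).$$
Here a class evaluates to zero on a sphere of the wrong dimension. Indeed, the homology class of $e$ is the image of the fundamental class of the corresponding connected sum of products of spheres, where the formula is clear.
\end{rem}

\section{The affine line with a disjoint base point}\label{line}

In this section we construct a finite complex $X_0$ and a presented space $Y_0$ with $[X_0,(Y_0)_R]\cong\{*\}\amalg R$, see Proposition \ref{affine}.

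We start by choosing degrees. Fix an odd integer $a\geq3$ and put
$$b=50a^2+1,\qquad d_j=b+2aj\quad(j\in\Z),\qquad d_\star=a.$$
These numbers are odd, $d_0=b$ is prime to $a$, and
\begin{equation}\label{window}
\tfrac45b<d_j<\tfrac65b,\qquad d_j\equiv1\pmod{2a},\qquad -3a\leq j\leq 3a+4.
\end{equation}
Let $\alpha=3a+1$, $\beta=3a+3$, $\gamma=3a+4$ and $h=d_{3a+2}$, so that
\begin{equation}\label{extra}
d_\alpha+d_\beta=2h,\qquad d_\alpha+d_\gamma=h+d_\beta.
\end{equation}
The indices $\alpha,\gamma$ and the number $h$ will only matter for the fixed target version of the main theorem. We put
$$I=\{\star\}\cup\{-3a,\dots,3a\}\cup\{\alpha,\beta,\gamma\},\qquad L=\prod_{i\in I}d_i^2,\qquad N=\frac Lb-6a>0.$$
Notice that $L$ is odd. Finally, we split the set $\{\pm1,\dots,\pm3a\}$ into $2a$ ordered triples. If $(p,q,r)$ is the $\ell^{\text{th}}$ triple, we write
$$M_\ell=M(2d_p,2d_q,2d_r),\qquad E_\ell=E(2d_p,2d_q,2d_r).$$

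\begin{defn}\label{source}
Consider the product
$$Q=S^{2a}\times M_1\times\dots\times M_{2a}\times J_N(S^{2b}).$$
Since $\sum_{0<|j|\leq3a}d_j=6ab$, its dimension is $2a+(12ab-2a)+2bN=2L$. It contains the wedge of the spheres $S^{2d_i}$ for $i\in I\setminus\{\alpha,\beta,\gamma\}$.

Let $X'$ be the union of $Q$ and the complexes
$$J^i=J_{L/d_i}(S^{2d_i}),\qquad i\in I,$$
where $J^i$ is attached to $Q$ at the base point if $i\in\{\alpha,\beta,\gamma\}$, and along $S^{2d_i}$ otherwise. We refer to $Q$ and the $J^i$ as the \emph{pieces} of $X'$. Each piece has a single top cell, of dimension $2L$.

The complex $X_0$ is obtained from the $(2L-1)$-skeleton of $X'$ by attaching one $2L$-cell along the sum of the attaching maps of these top cells.
\end{defn}

\begin{lem}\label{cells}
The complexes $X'$ and $X_0$ are minimal, and they have the following properties.
\begin{enumerate}
\item There is exactly one cell of dimension $2d_i$ for each $i\in I$. There are no cells of dimension $2h$, nor of positive dimension less than $2a$.
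\item There are no cells of dimension $2d_i+2d_j-1$ for $-3a\leq i,j\leq 3a+4$.
\item There are no cells of dimension $2L-1$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{window}, a cell of positive dimension less than $\frac{16}5b$ is a cell of $J^\star$, or the top cell of a sphere $S^{2d_j}$, or the top cell of a product $S^{2a}\times S^{2d_j}\subset Q$, with $j\neq\star$. Half of its dimension is a multiple of $a$ in the first case, and is congruent to $a+1$ modulo $2a$ in the third. Neither is congruent to $1$ modulo $2a$, so (1) follows.

An odd-dimensional cell lies in $Q$ and has the top cell of some $M_\ell$ as a factor. Hence its dimension exceeds $\frac{24}5b-1$, which proves (2). In each factor of $Q$, all cells but the top one have codimension at least $2$, which proves (3).

The pieces are minimal, hence so is $X'$, and so is $X_0$ by (3).
\end{proof}

Let $\iota_i\colon S^{2d_i}\to X_0$ be the inclusion and $\bar x_i\in H^{2d_i}(X_0)\cong\Z$ the dual generator, $i\in I$. Let $\omega\in H^{2L}(X_0)\cong\Z$ be the class of the top cell.

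\begin{lem}\label{products}
The cohomology of $X_0$ has the following properties.
\begin{enumerate}
\item We have $\bar x_i\bar x_j=0$ if $i\neq j$ belong to the same triple, or if they both belong to $\{\alpha,\beta,\gamma\}$. Moreover, $\bar x_\beta^2\neq0$.
\item Let $\bar m_\ell=\langle\bar x_p,\bar x_q,\bar x_r\rangle$, where $(p,q,r)$ is the $\ell^{\text{th}}$ triple. There are non-zero integers $c_i$, $i\in I$, and $c$ such that
$$\bar x_i^{L/d_i}=c_i\,\omega,\qquad \bar x_\star\bar m_1\cdots\bar m_{2a}\bar x_0^N=c\,\omega.$$
\end{enumerate}
\end{lem}

\begin{proof}
The identity of the $(2L-1)$-skeleton extends to a map $\rho\colon X_0\to X'$ which, on cellular chains, sends the top cell to the sum of the top cells. The ring homomorphism $\rho^*$ is an isomorphism below degree $2L$, and it sends the class of each top cell to $\omega$. We may therefore compute in $X'$, one piece at a time.

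By Lemma \ref{cells} (1), the class $\bar x_i$ vanishes on $J^j$ for $j\neq i$. It vanishes on $Q$ if $i\in\{\alpha,\beta,\gamma\}$. Otherwise its restriction to $Q$ is pulled back from the factor which contains $S^{2d_i}$. Products of classes of positive even degrees vanish in $S^{2a}$ and in each $M_\ell$, for dimensional reasons. This and Example \ref{james} prove (1).

The class $\bar x_i^{L/d_i}$ vanishes on $Q$. This follows from the previous paragraph if $i\neq0$, and from $L/b>N$ if $i=0$. It also vanishes on $J^j$ for $j\neq i$, and it is $(L/d_i)!$ times a generator on $J^i$. Hence $c_i=\pm(L/d_i)!$.

The classes $\bar m_\ell$ have odd degree, so they vanish on every $J^j$. By naturality and Example \ref{uehara}, the restriction of $\bar m_\ell$ to $Q$ is the pull-back of a generator of the top cohomology of $M_\ell$. The K\"unneth formula now gives $c=\pm N!$.
\end{proof}

\begin{defn}\label{target}
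Consider the presented space
$$G=E_1\times\dots\times E_{2a}\times\prod_{i\in\{\star,0,\alpha,\beta,\gamma\}}K_{2d_i}.$$
It carries a tautological cocycle $x_i$ of degree $2d_i$ for each $i\in I$, and universal Massey products $m_1,\dots,m_{2a}$. Write $d=d_\beta$ and
$$B=G\times G\times K_{2d}.$$
We denote by $x_i,m_\ell$ the cocycles on $B$ coming from the first factor, by $y_i,n_\ell$ the corresponding cocycles from the second factor, and by $u$ the tautological cocycle of the third.

The space $Y_0$ is obtained from $B$ by applying the operation in Definition \ref{presented} to the following cocycles, all of degree $2L$:
\begin{gather}
c_0\,x_i^{L/d_i}-c_i\,x_0^{L/b},\qquad c_0\,y_i^{L/d_i}-c_i\,y_0^{L/b},\qquad i\in I\setminus\{0\},\label{ties}\\
c_0\,x_\star m_1\cdots m_{2a}x_0^N-c\,x_0^{L/b},\label{switch}\\
c_0\,x_\star n_1\cdots n_{2a}y_0^N-c\,y_0^{L/b},\label{control}\\
u^{L/d}-y_\beta^{L/d^2}x_\beta^{L/d-L/d^2}.\label{root}
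\end{gather}
We stress that \eqref{control} involves $x_\star$, not $y_\star$.
\end{defn}

\begin{rem}\label{groups}
The homotopy groups of $Y_0$ are concentrated in degrees $2d_i$ for $i\in I$, $2d_p+2d_q-1$ for $|p|,|q|\leq3a$, and $2L-1$. In particular $Y_0$ is $(2a-1)$-connected.
\end{rem}

\begin{prop}\label{affine}
The essential homotopy classes $X_0\to(Y_0)_R$ are in bijection with $R$. The class $\varphi_\tau$ corresponding to $\tau\in R$ satisfies
$$\varphi_\tau^*u=\tau\bar x_\beta,\qquad\varphi_\tau^*x_i=\bar x_i,\quad i\in I.$$
\end{prop}

\begin{proof}
By Lemmas \ref{massey}, \ref{cells} and \ref{products} (1), a class $\varphi\in[X_0,B_R]$ amounts to an arbitrary choice of scalars $\lambda_i,\mu_i,\nu\in R$, $i\in I$, with
$$\varphi^*x_i=\lambda_i\bar x_i,\qquad\varphi^*y_i=\mu_i\bar x_i,\qquad\varphi^*u=\nu\bar x_\beta.$$
Moreover, $\varphi^*m_\ell=\lambda_p\lambda_q\lambda_r\bar m_\ell$ and $\varphi^*n_\ell=\mu_p\mu_q\mu_r\bar m_\ell$ if $(p,q,r)$ is the $\ell^{\text{th}}$ triple. By Lemmas \ref{impose} and \ref{cells} (3), $[X_0,(Y_0)_R]$ is the set of those $\varphi$ which annihilate the classes \eqref{ties}--\eqref{root}. We evaluate these conditions with Lemma \ref{products} (2).

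The conditions \eqref{ties} say that $\lambda_i^{L/d_i}$ does not depend on $i$, and that neither does $\mu_i^{L/d_i}$. Since $L$ is odd, this is equivalent to the existence of real numbers $\sigma$ and $\tau$, necessarily unique, such that
$$\lambda_i=\sigma^{d_i},\qquad\mu_i=\tau^{d_i},\qquad i\in I.$$
These numbers are rational because $d_\star$ and $d_0$ are coprime. They lie in $R$ because they have powers in $R$. Conversely, any $\sigma,\tau\in R$ can occur.

We have $\sum_{0<|j|\leq3a}d_j+bN=L$. Hence the conditions \eqref{switch}, \eqref{control} and \eqref{root} read
$$\sigma^L(\sigma^a-1)=0,\qquad\tau^L(\sigma^a-1)=0,\qquad\nu^{L/d}=\tau^{L/d}\sigma^{L-L/d}.$$
As $a$ is odd, the first equation says that $\sigma\in\{0,1\}$. If $\sigma=0$, the other two give $\tau=\nu=0$. This solution is the class of the constant map. If $\sigma=1$, the second equation holds for every $\tau$, and the third says that $\nu=\tau$.
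\end{proof}

\section{Homotopy classes as solutions of equations}\label{solutions}

We keep the notation of the previous section. Let $f=(f_1,\dots,f_s)$ be a family of polynomials in $\Z[t_1,\dots,t_r]$.

\begin{rem}\label{quadratic}
We may assume that the $f_j$ have degree at most $2$. Indeed, we can lower the degree of a monomial divisible by $t_it_l$ by means of a new unknown $t$ and the new equation $t=t_it_l$. This changes $V_f(R)$ by a bijection natural in $R$. We then denote by
$$F_j(t_0,\dots,t_r)=\sum_{0\leq i\leq l\leq r}F_j^{il}t_it_l$$
the quadratic form with $F_j(1,t_1,\dots,t_r)=f_j$.
\end{rem}

We first keep the source fixed. Let $z_1,\dots,z_r$ be the tautological cocycles on $(K_{2d})^r$, and consider the presented space
$$Y_f=\bigl(Y_0\times(K_{2d})^r\bigr)\bigl\{\,z_1^2+\dots+z_r^2-ux_\beta,\;\;F_j(x_\beta,z_1,\dots,z_r)\;\;(1\leq j\leq s)\,\bigr\}.$$

\begin{prop}\label{fixedsource}
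There is a bijection $[X_0,(Y_f)_R]\cong\{*\}\amalg V_f(R)$, natural in $R$.
\end{prop}

\begin{proof}
The complex $X_0$ has no cells of dimension $4d-1$, so Lemma \ref{impose} applies. A map from $X_0$ to the localization of $Y_0\times(K_{2d})^r$ consists of a class $\varphi\in[X_0,(Y_0)_R]$ and a vector $t\in R^r$, where $z_i$ pulls back to $t_i\bar x_\beta$. All the cocycles defining $Y_f$ pull back to multiples of the class $\bar x_\beta^2$, which has infinite order.

If $\varphi$ is constant, the equations are $\sum_it_i^2=0$ and $F_j(0,t)=0$. Their only solution is $t=0$. If $\varphi=\varphi_\tau$, they are $\sum_it_i^2=\tau$ and $f_j(t)=0$. Their solutions $(\tau,t)$ correspond bijectively to the elements $t\in V_f(R)$.
\end{proof}

We now keep the target fixed. Let $z$ be the tautological cocycle on $K_{2h}$. By \eqref{extra}, we can form the presented space
$$Y_1=(Y_0\times K_{2h})\{\,z^2-2ux_\alpha,\;\;zx_\beta-x_\alpha x_\gamma\,\}.$$
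In order to define the source $X_f$, we take the wedge of $X_0$ and $r+1$ spheres of dimension $2h$, with inclusions $\theta_0,\dots,\theta_r$. Then we attach cells $e_1,\dots,e_s,e'$ of dimension $4h$, and a cell $e''$ of dimension $2h+2d$, along the following maps:
$$e_j\colon\ \sum_{i\leq l}F_j^{il}[\theta_i,\theta_l],\qquad
e'\colon\ \sum_{i=0}^r[\theta_i,\theta_i]+[\iota_\alpha,\iota_\beta],\qquad
e''\colon\ [\theta_0,\iota_\beta]+[\iota_\alpha,\iota_\gamma].$$
The complex $X_f$ is minimal and has dimension $2L$.

\begin{prop}\label{fixedtarget}
There is a bijection $[X_f,(Y_1)_R]\cong\{*\}\amalg V_f(R)$, natural in $R$.
\end{prop}

\begin{proof}
The cells of $X_f$ outside $X_0$ have dimensions $2h$, $4h$ and $2h+2d$. If $n$ is one of these numbers then $\pi_n(Y_0)=\pi_{n-1}(Y_0)=0$. This follows from Remark \ref{groups}, from \eqref{window}, and from the inequalities $d>h>d_p$ for $|p|\leq 3a$. Therefore restriction is a bijection
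$$[X_f,(Y_0)_R]\cong[X_0,(Y_0)_R].$$
The groups $H^{2d_i}$ do not change either, so the formulas in Proposition \ref{affine} hold on $X_f$.

By Lemma \ref{cells} (1), a class in $H^{2h}(X_f;R)$ amounts to its vector of values $t=(t_0,\dots,t_r)\in R^{r+1}$ on the spheres $\theta_i$. By Lemmas \ref{impose} and \ref{cells} (2), $[X_f,(Y_1)_R]$ is the set of pairs $(\varphi,t)$, with $\varphi\in[X_0,(Y_0)_R]$, which annihilate the two cocycles defining $Y_1$.

The pull-backs of these two classes always vanish on $X_0$, since $H^{2h}(X_0;R)=0$ and $\bar x_\alpha\bar x_\beta=\bar x_\alpha\bar x_\gamma=0$ there. It remains to evaluate them on the cells $e_j$, $e'$ and $e''$, which we do with Remark \ref{whitehead}.

If $\varphi$ is constant, we obtain the equations $2F_j(t)=0$ and $2\sum_it_i^2=0$, and no condition from $e''$. The only solution is $t=0$. If $\varphi=\varphi_\tau$, we obtain
$$2F_j(t)=0,\qquad2\sum_{i=0}^rt_i^2-2\tau=0,\qquad t_0-1=0.$$
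The solutions $(\tau,t)$ correspond bijectively to the elements $(t_1,\dots,t_r)\in V_f(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $a$ with $2a\geq k$. The spaces $X_0$, $X_f$, $Y_f$ and $Y_1$ are $(2a-1)$-connected, and the first two have dimension $2L$. Replace the sources with homotopy equivalent finite simplicial complexes, using Lemma \ref{triangulate}. Replace the targets with the finite complexes provided by Lemma \ref{finite} for $n=2L$. Both steps are effective, and they preserve the sets of homotopy classes in Propositions \ref{fixedsource} and \ref{fixedtarget}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{local}]
No algorithm decides whether a polynomial $g\in\Z[t_1,\dots,t_r]$ has an integer zero \cite{Mat}. The polynomial $f=(2t_1-1)(3t_1-1)g$ has the same integer zeros as $g$, and it has a zero over $\Z_{(p)}$ for every prime $p$. Apply Theorem \ref{main} to $f$.
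\end{proof}

\section{Deciding the existence of essential maps}\label{deciding}

Let $X$ and $Y$ be finite simplicial complexes, with $Y$ simply connected. We write $\pi_j=\pi_j(Y)$, $P_j$ for the $j^{\text{th}}$ Postnikov stage of $Y$, and $\kappa_j\in H^{j+1}(P_{j-1};\pi_j)$ for the $k$-invariant. The set
$$D(X,Y)=\{j\geq2\,;\,H^j(X;\Q)\neq0\text{ and }\pi_j\otimes\Q\neq0\}$$
can be computed from $X$ and $Y$, since the groups $\pi_j$ can \cite{Brown}.

\begin{lem}\label{infinite}
Let $j\in D(X,Y)$. If $j$ is odd or $H^{2j}(X;\Q)=0$, then $[X,Y]$ is infinite.
\end{lem}

\begin{proof}
The rational sphere $S^j_\Q$ is $K(\Q,j)$ if $j$ is odd, and the homotopy fiber of the cup square $K(\Q,j)\to K(\Q,2j)$ if $j$ is even. In both cases a non-zero class in $H^j(X;\Q)$ is induced by a map $X\to S^j_\Q$. The target is a mapping telescope of self-maps of $S^j$, and $X$ is compact. Hence there is a map $\psi\colon X\to S^j$ such that the pull-back $\xi\in H^j(X)$ of the generator has infinite order.

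Choose $g\in\pi_j$ of infinite order. We claim that the maps $(mg)\circ\psi$, $m\in\Z$, are pairwise non-homotopic. The composite of $(mg)\circ\psi$ with $Y\to P_j$ factors through the fiber $K(\pi_j,j)\to P_j$, by means of the class $m(\xi\otimes g)\in H^j(X;\pi_j)$. The class $\xi\otimes g$ has infinite order.

Two classes in $H^j(X;\pi_j)$ define homotopic maps to $P_j$ if and only if their difference lies in the image of
$$(\Omega\kappa_j)_*\colon[X,\Omega P_{j-1}]\longrightarrow H^j(X;\pi_j).$$
The class $\Omega\kappa_j$ is a $k$-invariant of $\Omega Y$. It is rationally trivial, because $\Omega Y$ is rationally a product of Eilenberg--Mac\,Lane spaces \cite[\S16]{FHT}. So this image consists of torsion elements, and the claim follows.
\end{proof}

The next proof uses two known algorithms. The first one \cite{post} computes the Postnikov tower of $Y$ up to any given stage. It presents each $P_j$ as a Kan complex obtained from $P_{j-1}$ as in Definition \ref{presented}, with coefficients in $\pi_j$, from a computable cocycle representing $\kappa_j$. The second one \cite{FV} decides whether two given simplicial maps from a finite complex to $Y$ are homotopic.

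\begin{lem}\label{empty}
If $D(X,Y)=\varnothing$ then $[X,Y]$ is finite. There is an algorithm which decides whether $|[X,Y]|>1$ for all such pairs.
\end{lem}

\begin{proof}
The groups $H^j(X;\pi_j)$ are finite for all $j\geq2$. We order the vertices of $X$ and construct, by induction on $j$, a finite list of simplicial maps $X\to P_j$ which meets every homotopy class. The space $P_1$ is a point.

The lifts to $P_j$ of a simplicial map $\varphi\colon X\to P_{j-1}$ are the cochains $w\in C^j(X;\pi_j)$ with $\delta w=\varphi^*\kappa_j$. Lifts which differ by a coboundary are homotopic. Modulo coboundaries there are either no solutions or $|H^j(X;\pi_j)|$ of them, and representatives can be found by linear algebra over $\Z$. We do this for each $\varphi$ in the list for $P_{j-1}$. By the homotopy lifting property, the result is a list for $P_j$.

For $n\geq\dim X$ we have $[X,Y]\cong[X,P_n]$, so this set is finite. We now run two searches in parallel. The first one looks for simplicial null-homotopies of all the maps in the list for $P_n$. Since $P_n$ is a Kan complex, it halts if and only if $|[X,Y]|=1$. The second one enumerates the simplicial maps from iterated barycentric subdivisions of $X$ to $Y$, and looks for an essential one by means of \cite{FV}. By simplicial approximation, it halts if and only if $|[X,Y]|>1$.
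\end{proof}

\begin{thm}\label{algorithm}
There is an algorithm which decides whether $|[X,Y]|>1$, and whether $[X,Y]$ is finite, for all pairs such that $H^{2j}(X;\Q)=0$ for every even $j\in D(X,Y)$.
\end{thm}

\begin{proof}
Compute $D(X,Y)$. If it is non-empty then $[X,Y]$ is infinite by Lemma \ref{infinite}. Otherwise apply Lemma \ref{empty}.
\end{proof}

The hypothesis is vacuous if the even homotopy groups of $Y$ are finite, for instance if $Y$ is a simply connected wedge of odd-dimensional spheres.

\begin{proof}[Proof of Theorem \ref{range}]
Suppose that $Y$ is $(k-1)$-connected and $\dim X<2k'$. Any even $j\in D(X,Y)$ satisfies $j\geq k'$, so $H^{2j}(X;\Q)=0$. Hence (1) follows from Theorem \ref{algorithm}.

For (2) we use the main theorem of \cite{OAI}: no algorithm decides whether a polynomial with integer coefficients has a rational zero. We pass to homogeneous equations by a classical device, usually credited to R.~M.~Robinson. Given $f$ as in Remark \ref{quadratic}, consider the quadratic forms
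$$F_1,\dots,F_s,\qquad v^2-2w^2-t_0^2,\qquad t_1^2+\dots+t_r^2+w_1^2+\dots+w_4^2-w^2.$$
A common integer zero with $t_0=0$ has $v=w=0$, so it is trivial. Thus a non-trivial zero yields a point of $V_f(\Q)$.

Conversely, take a point of $V_f(\Q)$ and put $t_0=1$. Choose a solution of Pell's equation $v^2-2w^2=1$ with $w^2\geq t_1^2+\dots+t_r^2$, and write the difference as a sum of four rational squares. Clearing denominators gives a non-trivial integer zero of the forms.

Let $X=J_2(S^{k'})$, which has dimension $2k'$. By Example \ref{james} and Lemma \ref{finite}, we can construct a $(k'-1)$-connected finite complex $Y$ such that $[X,Y]$ is the set of integer zeros of these forms. Then $|[X,Y]|>1$ if and only if $V_f(\Q)\neq\varnothing$.
\end{proof}

\appendix

\section{Finite models}

The algorithms in our statements produce finite simplicial complexes. Here we obtain them from the spaces used above. No attempt is made at efficiency.

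We need the following facts on simplicial sets with effective homology, see \cite[\S3]{post}. Finite simplicial sets and the spaces $K_n$ have effective homology. This structure passes to products, and from $B$ to $B\{g\}$ when the cocycle $g$ is computable. Hence presented spaces have effective homology. Finally, the relative homology groups of a computable simplicial map between simplicial sets with effective homology can be computed.

\begin{lem}\label{finite}
There is an algorithm which, given a presented space $P$ and $n\geq2$, constructs a simply connected finite simplicial complex $Y$ with an $(n+1)$-connected map $Y\to P$. In particular, $[X,Y_R]\cong[X,P_R]$ for any CW-complex $X$ of dimension at most $n$ and any $R\subset\Q$.
\end{lem}

\begin{proof}
The space $P$ is simply connected and has finitely generated homology groups, so it has a CW-model with finite skeleta. Its $(n+1)$-skeleton is homotopy equivalent to a finite simplicial complex. Therefore a suitable map $Y\to P$ exists. Since $P$ is a Kan complex, this map can be taken to be simplicial after ordering the vertices of $Y$.

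Enumerate all triples formed by a connected finite ordered simplicial complex $Y$, a derivation of the triviality of its edge-path group, and a simplicial map $Y\to P$. For each of them, compute the relative homology up to degree $n+1$, and stop when it vanishes. The search terminates by the previous paragraph. The resulting map is $(n+1)$-connected by the relative Hurewicz theorem, and so are its localizations.
\end{proof}

\begin{lem}\label{triangulate}
For fixed $a$, there is an algorithm which, given $f$, constructs a finite simplicial complex homotopy equivalent to $X_f$.
\end{lem}

\begin{proof}
We make the following choices once and for all. Fix a triangulation of $S^{2h}$, and a finite simplicial complex homotopy equivalent to $X_0$ in which $\iota_\alpha,\iota_\beta,\iota_\gamma$ are inclusions of subcomplexes.

The definition of $X_f$ involves Whitehead products $S^{p+q-1}\to S^p\vee S^q$ for only four pairs $(p,q)$. Fix a simplicial representative of each of them, defined on a triangulated sphere in which two disjoint top simplices go to the base point.

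Any integral combination of Whitehead products occurring in $X_f$ is then represented by an explicit simplicial map, defined on a connected sum of suitably oriented copies of these spheres. The mapping cone of a simplicial map can be effectively triangulated. A detailed account of constructions of this kind is given in \cite{ext}.
\end{proof}

\end{document}
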